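\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{}[section]
\newtheorem{defn}[claim]{Definition}
\newtheorem{thm}[claim]{Theorem}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{cor}[claim]{Corollary}
\newtheorem{remark}[claim]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Hp}{\mathbb{H}^{+}}
\newcommand{\Sb}{\Sigma^0_{\cB}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Operator-valued Loewner and de Branges theorems]{On the operator-valued analogues of the theorems of Loewner and de Branges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
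In scalar-valued monotone probability, limit laws are described by univalent functions. Loewner's theory makes a compactly supported law with univalent transform the limit of an infinitesimal array, and de Branges' theorem bounds the moments of unitary limits. We show that both facts fail in the operator-valued setting. Our main result disproves the Bieberbach conjecture for maps with parametric representation in several complex variables. On the unit ball of any finite-dimensional C$^*$-algebra other than $\C$, and so on every polydisc of dimension at least two, the $k$-th coefficient can exceed $(1+c)k$ for every $k\ge3$. On the Euclidean ball the third coefficient can exceed $3$. Over the same algebras we also construct laws whose fully matricial reciprocal Cauchy transform is injective, but which are not limits of infinitesimal arrays.
\end{abstract}

\maketitle

\section{Introduction}

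Throughout, $\cB$ is a finite-dimensional C$^*$-algebra, $\Ball_\cB$ is its open unit ball, and $\Hp(\cB)=\{b\in\cB:\Im b>0\}$. A $\cB$-valued probability space is a unital C$^*$-algebra $\cA\supseteq\cB$ with a conditional expectation $E\colon\cA\to\cB$. The distribution $\mu$ of a selfadjoint $X\in\cA$ records the values of $E$ on the algebra generated by $X$ and $\cB$, and $\Sb$ is the set of all such distributions. The reciprocal Cauchy transform of $\mu$ is
\[
F_\mu(b)=\bigl(E[(b-X)^{-1}]\bigr)^{-1},\qquad b\in\Hp(\cB).
\]
The same formula on the sets $\Hp(M_n(\cB))$ defines its fully matricial extension $\mathcal F_\mu$.

We also need the several-variable version of the class of normalized univalent functions. Let $\Ball$ be the open unit ball of a norm on $\C^n$. A linear functional $\ell$ \emph{supports} $z\ne0$ if $\|\ell\|=1$ and $\ell(z)=\|z\|$. Let $\mathcal M(\Ball)$ be the set of holomorphic maps $h\colon\Ball\to\C^n$ such that $h(0)=0$, $h'(0)=I$, and $\Re\ell(h(z))>0$ whenever $\ell$ supports $z$. If $h_t\in\mathcal M(\Ball)$ depends measurably on $t\ge0$, then the Loewner equation
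\begin{equation}\label{loewner}
\partial_t\varphi_t(z)=-h_t(\varphi_t(z)),\qquad\varphi_0(z)=z,
\end{equation}
has a unique solution, and $e^t\varphi_t$ converges locally uniformly to a univalent map $f$ (see \cite{Po,GHK}). These limits are the maps with \emph{parametric representation}, and they form the class $S^0(\Ball)$. Writing $f_{[k]}$ for the homogeneous term of degree $k$ of $f$, we set
\[
\gb_k(\Ball)=\sup\bigl\{|\ell(f_{[k]}(w))|:\ f\in S^0(\Ball),\ \|w\|=1,\ \ell\text{ supports }w\bigr\}.
\]
For the unit disc $\D$, Loewner's theory says that $S^0(\D)$ contains every normalized univalent function, and de Branges' theorem \cite{dB} says that $\gb_k(\D)=k$.

Monotone convolution acts on transforms by composition. When $\cB=\C$, this identifies monotone limit laws with univalent functions, both on the line and on the circle \cite{Ba,FHS}. Belinschi, Popa and Vinnikov \cite{BPV} carried part of this picture to general $\cB$: the transform of the operator-valued arcsine law embeds in a composition semigroup and is injective. Semigroups were studied further in \cite{AW}. Jekel \cite{J} developed operator-valued chordal Loewner chains and proved that their members are injective. Schlei{\ss}inger \cite{S2} showed that operator-valued unitary monotone processes give biholomorphic maps of higher-dimensional unit balls. Two questions are then natural. Does univalence still characterize the limit laws? Do the limit laws still obey the inequalities of de Branges?

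The second question leads to the \emph{Bieberbach conjecture in several complex variables} for the class $S^0$, which asserts that $\gb_k(\Ball)\le k$; see \cite{GHK}, \cite[Chapter 8]{GK} and \cite{BR,S1}. Gong \cite{Go} formulated it for the smaller class of starlike maps of the polydisc. It is known that $\gb_2(\Ball)=2$ and that $\gb_k(\Ball)=O(k^2)$ \cite{Po,GHK}. The supporting functional belongs in the statement because on the Euclidean ball the norm of $f_{[2]}(w)$ can exceed $2$ \cite{Br}. We know of no earlier counterexample to the conjecture.

We answer both questions in the negative. There is an absolute constant $c>0$ such that $\gb_k(\Ball_\cB)>(1+c)k$ for all $k\ge3$ and all $\cB\ne\C$ (Theorem \ref{main}). This covers polydiscs and balls of square matrices. The conjecture also fails on the Euclidean ball in each dimension $n\ge2$ (Theorem \ref{euclid}). For diagonal vector fields on polydiscs, the best dimension-free bound on the third coefficient is $3+2e^{-2}$ (Proposition \ref{sharp}). The examples on the bidisc are realized by products of monotone independent unitaries (Corollary \ref{unitary}). Finally, for every $\cB\ne\C$ there is a law $\mu$ with $\mathcal F_\mu$ injective that is not the limit of an infinitesimal array (Theorem \ref{hincin}). Gong's conjecture for starlike maps is not settled here.

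We finish the introduction by fixing the notions of independence and convergence. The second section contains the coefficient theorems, and the third applies them to limit laws and treats the first question.

\subsection{Monotone independence and transforms}

\begin{defn}
Let $\cA_1,\dots,\cA_N$ be $*$-subalgebras of $\cA$ that are $\cB$-bimodules and need not be unital. They are \emph{monotone independent} if the following holds for all $a_l\in\cA_{j(l)}$: in $E[a_1\cdots a_m]$, any factor whose index $j(l)$ is strictly larger than the indices of its neighbours may be replaced by its expectation. Random variables are monotone independent if the algebras of this kind that they generate are.
\end{defn}

Monotone independent copies of given variables always exist. If $X$ and $Y$ are selfadjoint and monotone independent in this order, with distributions $\mu$ and $\nu$, then the distribution $\mu\triangleright\nu$ of $X+Y$ satisfies $F_{\mu\triangleright\nu}=F_\mu\circ F_\nu$. See \cite{P} for both facts.

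For a unitary $U$ and $b\in\Ball_\cB$ put
\[
\theta_U(b)=1-\bigl(E[(1-Ub)^{-1}]\bigr)^{-1}.
\]
If $U,V$ are unitaries and $U-1$, $V-1$ are monotone independent in this order, then
\begin{equation}\label{mult}
\theta_{UV}=\theta_U\circ\theta_V
\end{equation}
(see \cite{Be,P}). Indeed, for small $b$ we have
\[
(1-UVb)^{-1}=(1-Vb)^{-1}\sum_{m\ge0}\bigl[(U-1)Vb(1-Vb)^{-1}\bigr]^m.
\]
With $M=E[(1-Vb)^{-1}]$, the expectation of the right side is
\[
M\,E\bigl[(1-(U-1)(M-1))^{-1}\bigr]=E\bigl[(1-U\theta_V(b))^{-1}\bigr].
\]

We say that $\mu_N\to\mu$ \emph{weakly} if the expectations of all words $u_0(X)b_1u_1(X)\cdots b_mu_m(X)$, with $u_j\in C_0(\mathbb R)$ and $b_j\in\cB$, converge. For uniformly bounded variables this is convergence of moments. The \emph{variance} of $\mu$ is $v(\mu)=E[X^2]-E[X]^2$.

\begin{defn}
A distribution $\mu\in\Sb$ is a \emph{monotone limit law} if there are $\mu_{N,j}\in\Sb$ such that $\max_j\|v(\mu_{N,j})\|\to0$ and $\mu_{N,1}\triangleright\cdots\triangleright\mu_{N,k_N}\to\mu$ weakly.
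\end{defn}

The operator-valued arcsine law is a monotone limit law. So is every member of a Loewner chain in the sense of \cite{J}, since it is a convolution of increments of arbitrarily small variance.

\section{The operator-valued Bieberbach inequalities}

\subsection{The unit ball of $\cB$}

For $\zeta\in\D$ and $-1\le x<1$ put
\[
\kappa(\zeta)=\frac{\zeta}{(1-\zeta)^2},\qquad
p(\zeta)=\frac{1-\zeta}{1+\zeta},\qquad
\rho_x(\zeta)=\frac{1-\zeta}{\sqrt{1-2x\zeta+\zeta^2}},
\]
where $\rho_x(0)=1$. Let $S_k=P_0+\dots+P_{k-1}$ be the sum of the first $k$ Legendre polynomials. Their generating function gives
\begin{equation}\label{gen}
\kappa(\zeta)\rho_x(\zeta)=\frac{\zeta}{(1-\zeta)\sqrt{1-2x\zeta+\zeta^2}}=\sum_{k\ge1}S_k(x)\zeta^k.
\end{equation}

In our examples one coordinate follows the Koebe flow and drives the other. Triangular fields of this sort also occur in Bracci's shearing process \cite{Br}.

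\begin{prop}\label{example}
Let $\beta>0$ and $-1\le x_1<x_2<1$, and define
\begin{equation}\label{g}
g(\zeta)=\kappa(\zeta)\exp\Bigl(2\beta\arctan\bigl(\beta\rho_{x_1}(\zeta)\bigr)-2\beta\arctan\bigl(\beta\rho_{x_2}(\zeta)\bigr)\Bigr)=\sum_{k\ge1}g_k\zeta^k.
\end{equation}
Then $f(z_1,z_2)=\bigl(z_1g(z_2)/z_2,\ \kappa(z_2)\bigr)$ belongs to $S^0(\D^2)$. Moreover, $\gb_k(\Ball_\cB)\ge|g_k|$ for every $\cB\ne\C$.
\end{prop}

\begin{proof}
Define $0\le t_1<t_2$ by $x_j=1-2e^{-t_j}$. Put
\[
q=\frac{(1+\beta^2)p}{1+\beta^2p^2},\qquad
q_t=\begin{cases}q&\text{if }t_1\le t\le t_2,\\ p&\text{otherwise.}\end{cases}
\]
Since $1/q$ is a convex combination of $1/p$ and $p$, we have $\Re q>0$ and $q(0)=1$. Hence
\begin{equation}\label{field}
h_t(z_1,z_2)=\bigl(z_1q_t(z_2),\ z_2p(z_2)\bigr)
\end{equation}
belongs to $\mathcal M(\D^2)$. Write the solution of \eqref{loewner} as $\varphi_t=(y_t,w_t)$.

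From $\zeta\kappa'/\kappa=1/p$ we get $\kappa(w_t)=e^{-t}\kappa(z_2)$, so $e^tw_t\to\kappa(z_2)$. Put $r_t=p(w_t)$, which has positive real part. The identity $p^{-2}=1+4\kappa$ gives $r_t^{-2}=1+4e^{-t}\kappa(z_2)$. Therefore
\[
r_t=\rho_{1-2e^{-t}}(z_2),\qquad 2\,\partial_tr_t=r_t(1-r_t^2).
\]
In particular $\Re\rho_x>0$, so \eqref{g} is well defined with the principal branch of the arctangent.

Suppose $z_1z_2\ne0$. The quotient $y_t/w_t$ is constant in $t$ outside $[t_1,t_2]$. On that interval,
\[
\partial_t\log\frac{y_t}{w_t}=p(w_t)-q(w_t)=-\frac{\beta^2r_t(1-r_t^2)}{1+\beta^2r_t^2}=-2\beta\,\partial_t\arctan(\beta r_t).
\]
Integrating, we find $e^ty_t\to z_1g(z_2)/z_2$. This proves the first assertion.

For $\cB\ne\C$, choose a projection $e\ne0,1$ and states $\chi_1,\chi_2$ with $\chi_1(e)=1$ and $\chi_2(e)=0$. Set
\[
H_t(b)=\bigl[q_t(\chi_2(b))\,e+p(\chi_2(b))\,(1-e)\bigr]\,b,\qquad b\in\Ball_\cB.
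\]
If $\ell$ supports $b$, then $a\mapsto\ell(ab)/\|b\|$ is a unital functional of norm one, hence a state. The bracket has strictly positive real part, so $H_t\in\mathcal M(\Ball_\cB)$. On the elements $z_1e+z_2(1-e)$ the field $H_t$ restricts to \eqref{field}. The corresponding map of $S^0(\Ball_\cB)$ therefore sends $\zeta1$ to $g(\zeta)e+\kappa(\zeta)(1-e)$. Take $w=1$ and $\ell=\chi_1$.
\end{proof}

For small $\beta$, formulas \eqref{gen} and \eqref{g} give
\[
g_k=k+2\beta^2\bigl(S_k(x_1)-S_k(x_2)\bigr)+O(\beta^4).
\]
The conjecture would thus force $S_k$ to be nondecreasing. Fej\'er's classical theorem says that $S_k\ge0$ on $[-1,1]$, but monotonicity fails.

\begin{lemma}\label{legendre}
\begin{enumerate}
\item[(a)] For each $k\ge3$ there are $-1<x_1<x_2<1$ with $S_k(x_1)>S_k(x_2)$.
\item[(b)] There are $s_1>s_2>0$ and $c_0>0$ such that, for all large $k$,
\[
S_k\bigl(\cos(s_1/k)\bigr)-S_k\bigl(\cos(s_2/k)\bigr)\ge c_0k.
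\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y=\cos\phi$ with $0<\phi<\pi$, and let $A=1-2y\zeta+\zeta^2$ with $\zeta$ small. The substitution $s=y-x$ gives
\[
\int_{-1}^y\frac{dx}{(1-2x\zeta+\zeta^2)^{3/2}\sqrt{y-x}}
=\int_0^{1+y}\frac{ds}{(A+2\zeta s)^{3/2}\sqrt s}=\frac{2\sqrt{1+y}}{A(1+\zeta)}.
\]
By \eqref{gen} and its derivative in $x$,
\begin{align*}
\sum_{k\ge1}\Bigl(S_k(-1)+\sqrt{1+y}\int_{-1}^y\frac{S_k'(x)\,dx}{\sqrt{y-x}}\Bigr)\zeta^{k-1}
&=\frac1{1-\zeta^2}\Bigl(1+\frac{2\zeta(1+y)}{A}\Bigr)\\
&=\frac{1+\zeta}{(1-\zeta)A}=\sum_{k\ge1}\frac{\sin^2(k\phi/2)}{\sin^2(\phi/2)}\,\zeta^{k-1}.
\end{align*}
For $k\ge3$ we may take $\phi=2\pi/k$, and then the coefficient of $\zeta^{k-1}$ vanishes. Since $S_k(-1)\in\{0,1\}$ and $S_k'$ is a nonzero polynomial, $S_k'$ is negative somewhere in $(-1,y)$.

(b) Fix $s>0$. Laplace's integral for the Legendre polynomials \cite{Sz} gives, uniformly for $j\le k$,
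\[
P_j\Bigl(\cos\frac sk\Bigr)=\frac1\pi\int_0^\pi\Bigl(\cos\frac sk+i\sin\frac sk\cos\psi\Bigr)^jd\psi=J_0\Bigl(\frac{js}k\Bigr)+O\Bigl(\frac1k\Bigr),
\]
where $J_0$ is the Bessel function. Hence
\[
\lim_{k\to\infty}\frac1kS_k\Bigl(\cos\frac sk\Bigr)=J(s):=\frac1s\int_0^sJ_0(v)\,dv.
\]
We have $s^2J'(s)=sJ_0(s)-\int_0^sJ_0$. The asymptotic formula $J_0(s)=\sqrt{2/(\pi s)}\cos(s-\pi/4)+O(s^{-3/2})$ shows that the integral is bounded, while $sJ_0(s)$ is unbounded above. So $J'>0$ somewhere, and $J(s_1)>J(s_2)$ for suitable $s_1>s_2>0$.
\end{proof}

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. For every $k\ge3$ the parameters in \eqref{g} can be chosen so that $g_k>(1+c)k$. Consequently
\[
\gb_k(\Ball_\cB)>(1+c)k\qquad\text{for all }k\ge3\text{ and all }\cB\ne\C.
\]
In particular, the Bieberbach conjecture for $S^0(\D^n)$ is false for every $n\ge2$ and every $k\ge3$.
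\end{thm}

\begin{proof}
Write $x_j=\cos\phi_j$ with $0<\phi_2<\phi_1\le\pi$, and put $M=1+k\phi_1$ and $r=1-1/k$. On the circle $|\zeta|=r$ we have $|1-e^{\pm i\phi_j}\zeta|\ge1/k$, and so
\[
|1-\zeta|\le|1-e^{\pm i\phi_j}\zeta|+\phi_j\le M\,|1-e^{\pm i\phi_j}\zeta|.
\]
Since $1-2x_j\zeta+\zeta^2=(1-e^{i\phi_j}\zeta)(1-e^{-i\phi_j}\zeta)$, it follows that $|\rho_{x_j}|\le M$ there.

Let $\beta\le1/(2M)$. The Taylor expansions of the arctangent and the exponential give, on the same circle,
\[
\bigl|g-\kappa-2\beta^2\kappa\,(\rho_{x_1}-\rho_{x_2})\bigr|\le C\beta^4M^3|\kappa|,
\]
with $C$ absolute. The mean of $|\kappa|$ over this circle is $r/(1-r^2)\le k$, and $r^{-k}\le4$. The coefficients $g_k$ are real. Cauchy's formula and \eqref{gen} now yield
\begin{equation}\label{lower}
g_k\ge k+2\beta^2\bigl(S_k(x_1)-S_k(x_2)\bigr)-4C\beta^4M^3k.
\end{equation}

For large $k$ take $\phi_j=s_j/k$ as in Lemma \ref{legendre}(b). Then $M=1+s_1$ does not depend on $k$, so one small $\beta$ gives $g_k\ge(1+c_0\beta^2)k$ for all these $k$. For each of the finitely many remaining $k\ge3$, Lemma \ref{legendre}(a) and \eqref{lower} give $g_k>k$ for small $\beta$. This produces $c$, and Proposition \ref{example} finishes the proof.
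\end{proof}

The case $k=3$ can be checked by hand. Take $x_1=-1$ and $x_2=-1/3$, and put $\gamma=\beta^2/(1+\beta^2)$. The exponent in \eqref{g} is $-\frac43\gamma\zeta+(4\gamma-\frac{40}9\gamma^2)\zeta^2+\cdots$, so
\[
g_3=3+\tfrac43\gamma-\tfrac{32}9\gamma^2.
\]
For $\gamma=3/16$ this equals $25/8$.

\subsection{The Euclidean ball}

On the Euclidean ball $\Ball^n$, the only functional supporting a unit vector $w$ is $\langle\,\cdot\,,w\rangle$. Two coordinates cannot both have modulus close to one, so a different construction is needed. We first move the orbit slightly off the $z_1$-axis, at a time when this costs little. A second vector field then feeds the displacement back into the first coordinate.

\begin{thm}\label{euclid}
For every $n\ge2$ there is $f\in S^0(\Ball^n)$ such that the coefficient of $z_1^3$ in the first component of $f$ is larger than $3$. Thus $\gb_3(\Ball^n)>3$.
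\end{thm}

\begin{proof}
Let $R$ be a real orthogonal $2\times2$ matrix, and let $a,s$ be real with $a^2+s^2=1$. Set
\[
\Omega(z)=(az_1+sz_2)(R\oplus I_{n-2}),\qquad h(z)=(I-\Omega(z))(I+\Omega(z))^{-1}z.
\]
Then $\|\Omega(z)\|\le\|z\|<1$. Writing $z=(I+\Omega(z))v$, we get $\Re\langle h(z),z\rangle=\|v\|^2-\|\Omega(z)v\|^2>0$ for $z\ne0$. So $h\in\mathcal M(\Ball^n)$, and
\[
h(z)=z-2\Omega(z)z+2\Omega(z)^2z+O(\|z\|^4).
\]

Let $(R,a,s)$ be piecewise constant in $t$, and use the variable $u=e^{-t}$. The plane of the first two coordinates is invariant. In it we write
\[
y=e^t\varphi_t(\zeta,0)=\bigl(\zeta+A\zeta^2+C\zeta^3+\cdots,\ D\zeta^2+\cdots\bigr),
\]
where $A=C=D=0$ at $u=1$. Equation \eqref{loewner} becomes
\[
-\partial_uy=2\Omega(y)y-2u\,\Omega(y)^2y+O(\zeta^4).
\]
Comparing coefficients gives
\begin{align*}
-A'&=2aR_{11},\qquad -D'=2aR_{21},\\
-C'&=4aR_{11}A+2(sR_{11}+aR_{12})D-2ua^2(R^2)_{11}.
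\end{align*}
The coefficient we want is therefore
\begin{equation}\label{C0}
C(0)=A(0)^2+\int_0^1\Bigl(2(sR_{11}+aR_{12})D(u)-2ua^2(R^2)_{11}\Bigr)du.
\end{equation}

Fix $0<\lambda<1$, put $\nu=1-\lambda$, and let $\alpha,\varepsilon$ be real. Choose
\begin{align*}
R&=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix},&(a,s)&=(1,0)&&\text{for }\lambda<u\le1,\\
R&=\begin{pmatrix}\cos\varepsilon&\sin\varepsilon\\ \sin\varepsilon&-\cos\varepsilon\end{pmatrix},&(a,s)&=(\cos\varepsilon,\sin\varepsilon)&&\text{for }0<u\le\lambda.
\end{align*}
On the first interval, $D(u)=2(1-u)\sin\alpha$ and $(R^2)_{11}=\cos2\alpha$. On the second,
\[
D(u)=2\nu\sin\alpha+(\lambda-u)\sin2\varepsilon,\qquad R^2=I,\qquad sR_{11}+aR_{12}=\sin2\varepsilon.
\]
Also $A(0)=2(\nu\cos\alpha+\lambda\cos^2\varepsilon)$. Substituting in \eqref{C0},
\begin{align*}
C(0)={}&4(\nu\cos\alpha+\lambda\cos^2\varepsilon)^2-2\nu^2\sin^2\alpha-(1-\lambda^2)\cos2\alpha\\
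&+\lambda\sin2\varepsilon\,\bigl(4\nu\sin\alpha+\lambda\sin2\varepsilon\bigr)-\lambda^2\cos^2\varepsilon.
\end{align*}
Since $1-\lambda^2=2\nu-\nu^2$, the expansion at $\alpha=\varepsilon=0$ is
\[
C(0)=3-4\nu^2\alpha^2+8\lambda\nu\alpha\varepsilon+(5\lambda^2-8\lambda)\varepsilon^2+O(\alpha^4+\varepsilon^4).
\]
For $\alpha=\varepsilon/\nu$ this equals $3+(5\lambda^2-4)\varepsilon^2+O(\varepsilon^4)$. Take $\lambda=9/10$ and $\varepsilon\ne0$ small.
\end{proof}

\subsection{The third coefficient for commutative $\cB$}

Transforms of unitaries over $\cB=\C^n$ have $j$-th component divisible by $z_j$. This singles out the \emph{diagonal} fields
\[
h_t(z)=\bigl(z_1p_1(z,t),\dots,z_np_n(z,t)\bigr),\qquad\Re p_j>0,\quad p_j(0,t)=1.
\]
Let $\mathfrak d_n$ be the supremum of $\|f_{[3]}(w)\|_\infty$ over $\|w\|_\infty=1$ and over all $f\in S^0(\D^n)$ generated by diagonal fields. The upper bound below adapts Loewner's treatment of the third coefficient and uses the Valiron--Landau minimization \cite[Chapter 3]{Du}.

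\begin{prop}\label{sharp}
For $n\ge2$,
\[
1+2e^{-2}+2\cos\frac{\pi}{n-1}\le\mathfrak d_n\le3+2e^{-2}.
\]
In particular $\sup_n\mathfrak d_n=3+2e^{-2}$.
\end{prop}

\begin{proof}
The class is invariant under conjugation by permutations and diagonal unitaries. By the maximum principle it suffices to bound $\Re a_3$, where $a_3$ is the first component of $f_{[3]}(\one)$ and $\one=(1,\dots,1)$.

Put $u=e^{-t}$ and expand $p_j=1-2L_j+2Q_j+\cdots$, with $L_j$ linear and $Q_j$ quadratic in $z$. Carath\'eodory's inequality gives $|L_j(z)|\le\|z\|_\infty$. Write $e^t\varphi_t(\zeta\one)=\zeta\one+\zeta^2A(u)+\cdots$. Then $A_j(u)=2\int_u^1L_j(\one)$, so $\|A(u)\|_\infty\le2(1-u)$. Expanding
\[
f_1(\zeta\one)=\zeta\exp\int_0^\infty\bigl(1-p_1(\varphi_t(\zeta\one),t)\bigr)dt
\]
we obtain
\begin{equation}\label{a3}
a_3=2\Bigl(\int_0^1L_1(\one)\,du\Bigr)^2-2\int_0^1uQ_1(\one)\,du+2\int_0^1L_1(A(u))\,du.
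\end{equation}
The last term has modulus at most $2$.

By the Herglotz formula, $L_1(\one)$ and $Q_1(\one)$ are the first two moments of a probability measure on the unit circle. Hence $x(u)=|\Re L_1(\one)|$ lies in $[0,1]$ and $\Re Q_1(\one)\ge2x^2-1$. This gives
\[
\Re a_3\le3+2\Bigl(\int_0^1x\,du\Bigr)^2-4\int_0^1ux^2\,du.
\]
We may assume $\int x>0$ and write $\int x=(1+\nu)e^{-\nu}$ with $\nu\ge0$. The function $x_\nu(u)=\min(1,e^{-\nu}/u)$ has the same integral, and at each $u$ it minimizes $ux^2-2e^{-\nu}x$ over $x\in[0,1]$. So
\[
\int_0^1ux^2\,du\ge\int_0^1ux_\nu^2\,du=\bigl(\nu+\tfrac12\bigr)e^{-2\nu},
\]
and $\Re a_3\le3+2\nu^2e^{-2\nu}\le3+2e^{-2}$.

For the lower bound, let $\omega_2,\dots,\omega_n$ be the $(n-1)$-th roots of unity. For $j\ge2$ take $p_j=p(\omega_jz_j)$, so that $A_j(u)=2\omega_j(1-u)$. At each $u$ choose a unimodular $\xi$ with $\Re\xi=x_1(u)$, where $x_1$ is the function $x_\nu$ for $\nu=1$. Choose $j$ with $\Re(\xi\omega_j)\ge\cos\frac\pi{n-1}$, and $j'$ with $\omega_{j'}=\overline{\omega_j}$. These choices can be made measurably. Put
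\[
p_1=\tfrac12p(\xi z_j)+\tfrac12p(\bar\xi z_{j'}).
\]
Then $L_1(\one)=x_1$ and $Q_1(\one)=2x_1^2-1$, so the first two terms of \eqref{a3} sum to $1+2e^{-2}$. Since $L_1(A(u))=2(1-u)\Re(\xi\omega_j)$, the third is at least $2\cos\frac\pi{n-1}$.
\end{proof}

\section{Relations between univalence and monotone limit laws}

When $\cB=\C$, a limit $W$ with nonzero mean of products of infinitesimal monotone independent unitaries has a univalent transform \cite{FHS}. De Branges' theorem then gives $|E[W^k]|\le k|E[W]|$. This fails already over $\C^2$.

\begin{cor}\label{unitary}
Let $\cB=\C^2$, let $k\ge3$, and let $c$ be as in Theorem \ref{main}. There are unitaries $U_{N,1},\dots,U_{N,N}$, with $U_{N,1}-1,\dots,U_{N,N}-1$ monotone independent and $\max_j\|E[U_{N,j}]-1\|\to0$, such that $W_N=U_{N,1}\cdots U_{N,N}$ satisfies
\[
\lim_{N\to\infty}E[W_N]=r1\ \text{ for some }r>0,\qquad\lim_{N\to\infty}\|E[W_N^k]\|>(1+c)\,k\,r.
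\]
\end{cor}

\begin{proof}
We first realize the steps of an Euler scheme. Let $\sigma_1,\sigma_2$ be finite Blaschke products. By the Schur realization theorem there are unitary matrices $U^{(j)}$ on $\C\oplus\mathcal H_j$ such that
\[
\sigma_j(\zeta)=U^{(j)}_{11}+\zeta\,U^{(j)}_{12}\bigl(1-\zeta U^{(j)}_{22}\bigr)^{-1}U^{(j)}_{21}.
\]
Let $\cA$ be the direct sum of the two matrix algebras. Let $b=(b_1,b_2)$ act on $\C\oplus\mathcal H_j$ as $b_j\oplus b_2I$, and let $E$ read off the two upper left entries. For $U=U^{(1)}\oplus U^{(2)}$, the Schur complement formula gives
\[
\theta_U(b)=\bigl(b_1\sigma_1(b_2),\ b_2\sigma_2(b_2)\bigr),\qquad E[U]=(\sigma_1(0),\sigma_2(0)).
\]

Take the field \eqref{field}, with parameters such that $g_k>(1+c)k$. Fix $T>0$ and put $\delta=T/N$. The functions $q_t$ and $p$ are rational and purely imaginary on the unit circle, so
\[
\sigma_1=\frac{2-\delta q_t}{2+\delta q_t},\qquad\sigma_2=\frac{2-\delta p}{2+\delta p}
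\]
are finite Blaschke products. Let $U_{N,j}$ be a copy of the resulting unitary for $t=(N-j)\delta$, with the required independence. Its mean is $\frac{2-\delta}{2+\delta}1$. Its transform does not increase norms, and it equals $b-\delta h_t(b)+O(\delta^2)$ uniformly on smaller bidiscs.

By \eqref{mult}, $\theta_{W_N}$ is thus an Euler approximation for \eqref{loewner}, and $\theta_{W_N}\to\varphi_T$ locally uniformly. Therefore
\[
\sum_{m\ge0}E[W_N^m]\zeta^m=\bigl(1-\theta_{W_N}(\zeta1)\bigr)^{-1}\longrightarrow\bigl(1-\varphi_T(\zeta,\zeta)\bigr)^{-1}.
\]
The linear coefficient of the limit is $r1$ with $r=e^{-T}$. As $T\to\infty$, its first component is $1+e^{-T}(g(\zeta)+o(1))$, locally uniformly in $\zeta$. It remains to take $T$ large.
\end{proof}

We turn to the additive question. Let $X$ have distribution $\mu\in\Sb$. On the Hilbert module $\cB\oplus\mathcal H$ obtained from $E$ by the GNS construction, we can write
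\[
X=\begin{pmatrix}\alpha&V^*\\V&Y\end{pmatrix},\qquad V^*V=v(\mu).
\]
The Schur complement formula gives
\begin{equation}\label{real}
F_\mu(b)=b-\alpha-V^*(b-Y)^{-1}V.
\end{equation}
Conversely, every such selfadjoint block operator defines a distribution in $\Sb$.

For $b\in\Hp(\cB)$ define a linear operator on $\cB$ by
\[
K_\mu(b)[a]=F_\mu(b)\,E\bigl[(b-X)^{-1}a(b^*-X)^{-1}\bigr]\,F_\mu(b)^*.
\]
The first row of $(b-X)^{-1}$ is $F_\mu(b)^{-1}\bigl(1,\ V^*(b-Y)^{-1}\bigr)$. Hence
\begin{equation}\label{K}
K_\mu(b)=\id+\Phi,\qquad\Phi[a]=V^*(b-Y)^{-1}a(b^*-Y)^{-1}V.
\end{equation}
The map $\Phi$ is completely positive, and $\|\Phi\|\le\|v(\mu)\|$ when $\Im b\ge1$.

The next inequality is automatic when $\cB=\C$. It is modelled on the determinant conditions for embeddable Markov chains \cite{Gd} and for divisible quantum channels \cite{WC}.

\begin{prop}\label{det}
Every monotone limit law $\mu$ satisfies $|\det K_\mu(i1)|\ge1$.
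\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{chain}
K_{\mu\triangleright\nu}(b)=K_\mu(F_\nu(b))\circ K_\nu(b).
\end{equation}
Let $X,Z$ be monotone independent with distributions $\mu,\nu$. Take $b_1\in\Hp(\cB)$ and $b_2\in-\Hp(\cB)$ with large imaginary parts. Put $R_j=(b_j-Z)^{-1}$ and $F_j=E[R_j]^{-1}$. Then
\[
(b_1-X-Z)^{-1}a(b_2-X-Z)^{-1}=\sum_{l,m\ge0}(R_1X)^l\,R_1aR_2\,(XR_2)^m.
\]
By monotone independence, the expectation of this sum is
\[
E\bigl[(F_1-X)^{-1}F_1\,E[R_1aR_2]\,F_2(F_2-X)^{-1}\bigr].
\]
The identity extends analytically to all $b_1\in\Hp(\cB)$ and $b_2\in-\Hp(\cB)$. Taking $b_1=b$ and $b_2=b^*$ proves \eqref{chain}.

Now let $\mu_N=\mu_{N,1}\triangleright\cdots\triangleright\mu_{N,k_N}\to\mu$, with $\epsilon_N=\max_j\|v(\mu_{N,j})\|\to0$. Put $K_N=K_{\mu_N}(i1)$. Weak convergence gives $K_N\to K_\mu(i1)$. By \eqref{real}, reciprocal Cauchy transforms do not decrease imaginary parts. So \eqref{K} and \eqref{chain} give
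\[
K_N=(\id+\Phi_1)\cdots(\id+\Phi_{k_N}),
\]
with $\Phi_j$ completely positive and $\|\Phi_j\|\le\epsilon_N$.

Expanding the product shows that $\sum_j\Phi_j[1]\le K_N[1]$. Let $\tau$ be the trace on $\cB$ that equals $1$ on minimal projections. Then
\[
\sum_j\|\Phi_j\|=\sum_j\|\Phi_j[1]\|\le\tau(K_N[1]),
\]
which is bounded in $N$.

The trace of a completely positive map $\Phi$, viewed as a linear operator on $\cB$, is nonnegative. Indeed, each matrix block of $\cB$ contributes $\sum_{l,m}\Phi[e_{lm}]_{lm}$, which is a value of the quadratic form of a positive Choi matrix. Also $\log|1+z|\ge\Re z-|z|^2$ for $|z|\le1/2$. Applying this to the eigenvalues of each $\Phi_j$, we get for large $N$
\[
\log|\det K_N|\ge-\dim\cB\sum_j\|\Phi_j\|^2\ge-\epsilon_N\,\tau(K_N[1])\dim\cB.
\]
The right side tends to $0$.
\end{proof}

\begin{thm}\label{hincin}
For every $\cB\ne\C$ there is $\mu\in\Sb$ that is not a monotone limit law, although
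\[
\|\mathcal F_\mu(b)-\mathcal F_\mu(b')\|\ge\tfrac12\|b-b'\|\qquad\text{for all }n\text{ and all }b,b'\in\Hp(M_n(\cB)).
\]
In particular, $\mathcal F_\mu$ is injective at every matrix level and belongs to no Loewner chain.
\end{thm}

\begin{proof}
Take $e,\chi_1,\chi_2$ as in the proof of Proposition \ref{example}, and put
\[
\eta(b)=\chi_2(b)\,e+\chi_1(b)(1-e).
\]
This map is unital and completely positive. It has rank two and exchanges $e$ and $1-e$, so its nonzero eigenvalues are $1$ and $-1$.

Let $\nu$ be a probability measure on $\mathbb R$ with a smooth, compactly supported density, and let $0<\varepsilon<1$. Write $\eta(b)=V_0^*\,b\,V_0$ on its Stinespring module $\mathcal H_0$. Let $\mathcal H=\mathcal H_0\otimes L^2(\nu)$, let $V=\sqrt\varepsilon\,V_0\otimes1$, let $Y$ be multiplication by the coordinate $x$, and let $\alpha=0$. By \eqref{real}, the resulting $\mu\in\Sb$ has
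\[
\mathcal F_\mu(b)=b-\varepsilon\,\eta\bigl(G(b)\bigr),\qquad G(b)=\int(b-x)^{-1}d\nu(x),
\]
at every matrix level, with $\eta$ applied entrywise.

Put $\hat\nu(s)=\int e^{-isx}d\nu(x)$. Then
\[
G(b)=-i\int_0^\infty e^{isb}\,\hat\nu(s)\,ds.
\]
For $b,b'$ in the upper half-plane and $s\ge0$ we have $\|e^{isb}\|\le1$. Duhamel's formula then gives $\|e^{isb}-e^{isb'}\|\le s\|b-b'\|$. So $G$ is Lipschitz at every level, with constant $L=\int_0^\infty s|\hat\nu(s)|\,ds<\infty$. The asserted lower bound holds as soon as $\varepsilon L\le1/2$.

On the other hand, \eqref{K} gives $K_\mu(i1)=\id+\varepsilon\gamma\,\eta$, where $\gamma=\int(1+x^2)^{-1}d\nu(x)\in(0,1)$. Hence
\[
\det K_\mu(i1)=1-\varepsilon^2\gamma^2\in(0,1).
\]
By Proposition \ref{det}, $\mu$ is not a monotone limit law.
\end{proof}

We end with some comments on the examples and on what they leave open.

\begin{remark}
\begin{enumerate}
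\item The arcsine law underlies Theorem \ref{main}. If $z^2=-1/\kappa(\zeta)$ and $x=1-2u$, then $\rho_x(\zeta)=(1-4u/z^2)^{-1/2}$. This is $z$ times the Cauchy transform of the scalar arcsine law of variance $2u$. The function $J_0$, whose oscillation produces the factor $1+c$, is the Fourier transform of the arcsine law on $[-1,1]$.

\item The failure on the bidisc does not depend on evaluating at a corner. For the map of Proposition \ref{example}, the first component of $f_{[k]}(1,r)$ is $r^{k-1}g_k$. It exceeds $k$ for $r<1$ close to $1$, and the point $(1,r)$ has a unique supporting functional.

\item All our coefficient examples use time-dependent fields. Starlike maps correspond to constant fields, that is, to composition semigroups. The results above therefore do not decide Gong's conjecture \cite{Go}.

\item We do not know whether $\gb_k(\D^n)=O(k)$, or whether $\gb_k(\Ball^n)>k$ for $k\ge4$. Proposition \ref{det} gives a necessary condition for $\mu$ to be a monotone limit law, and we do not have a characterization of these laws when $\cB\ne\C$.
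\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} M. Anshelevich and J. D. Williams, \emph{Operator-valued monotone convolution semigroups and an extension of the Bercovici--Pata bijection}, Doc. Math. 21 (2016), 841--871.

\bibitem{Ba} R. O. Bauer, \emph{Chordal Loewner families and univalent Cauchy transforms}, J. Math. Anal. Appl. 302 (2005), 484--501.

\bibitem{BPV} S. T. Belinschi, M. Popa and V. Vinnikov, \emph{On the operator-valued analogues of the semicircle, arcsine and Bernoulli laws}, arXiv:1008.5205.

\bibitem{Be} H. Bercovici, \emph{Multiplicative monotonic convolution}, Illinois J. Math. 49 (2005), 929--951.

\bibitem{Br} F. Bracci, \emph{Shearing process and an example of a bounded support function in $S^0(\mathbb B^2)$}, Comput. Methods Funct. Theory 15 (2015), 151--157.

\bibitem{BR} F. Bracci and O. Roth, \emph{Support points and the Bieberbach conjecture in higher dimension}, in: Complex Analysis and Dynamical Systems, Birkh\"auser, 2018.

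\bibitem{dB} L. de Branges, \emph{A proof of the Bieberbach conjecture}, Acta Math. 154 (1985), 137--152.

\bibitem{Du} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{FHS} U. Franz, T. Hasebe and S. Schlei{\ss}inger, \emph{Monotone increment processes, classical Markov processes, and Loewner chains}, Dissertationes Math. 552 (2020).

\bibitem{Go} S. Gong, \emph{The Bieberbach Conjecture}, Amer. Math. Soc. and International Press, 1999.

\bibitem{Gd} G. S. Goodman, \emph{An intrinsic time for non-stationary finite Markov chains}, Z. Wahrsch. Verw. Gebiete 16 (1970), 165--180.

\bibitem{GHK} I. Graham, H. Hamada and G. Kohr, \emph{Parametric representation of univalent mappings in several complex variables}, Canad. J. Math. 54 (2002), 324--351.

\bibitem{GK} I. Graham and G. Kohr, \emph{Geometric Function Theory in One and Higher Dimensions}, Marcel Dekker, 2003.

\bibitem{J} D. Jekel, \emph{Operator-valued chordal Loewner chains and non-commutative probability}, J. Funct. Anal. 278 (2020); arXiv:1711.02611.

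\bibitem{P} M. Popa, \emph{A combinatorial approach to monotonic independence over a C$^*$-algebra}, Pacific J. Math. 237 (2008), 299--325.

\bibitem{Po} T. Poreda, \emph{On the univalent holomorphic maps of the unit polydisc in $\mathbb C^n$ which have the parametric representation, I}, Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A 41 (1987), 105--113.

\bibitem{S1} S. Schlei{\ss}inger, \emph{On the parametric representation of univalent functions on the polydisc}, Rocky Mountain J. Math. 48 (2018).

\bibitem{S2} S. Schlei{\ss}inger, \emph{A quantum remark on biholomorphic mappings on the unit ball}, arXiv:1811.03381.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{WC} M. M. Wolf and J. I. Cirac, \emph{Dividing quantum channels}, Comm. Math. Phys. 279 (2008), 147--168.

\end{thebibliography}

\end{document}
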